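\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\DeclareMathOperator{\capa}{Cap}

\begin{document}
\title{A short proof of the lower semicontinuity\\
of the total variation in quasiopen sets
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 31E05, 26B30.
\hfill \break {\it Keywords\,}: metric measure space, total variation,
quasiopen set, $1$-capacity, lower semicontinuity, uniform absolute continuity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti proved that in a complete metric space with a doubling measure and a
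Poincar\'e inequality, the total variation is lower semicontinuous in
$1$-quasiopen sets and can be computed by relaxation within such sets.
We obtain both theorems from one elementary estimate for the product of a
truncated function and a capacitary cutoff. The same estimate gives, in a few
lines, his theorem on uniform absolute continuity along strictly convergent
sequences. No coarea formula, boxing inequality or fine properties of $\BV$
functions are used.
\end{abstract}

\section{Introduction}

Let $(X,d,\mu)$ be a complete metric space with a doubling measure, supporting
a $(1,1)$-Poincar\'e inequality. Following Miranda \cite{M}, one defines the
total variation $\|Du\|$ in open sets by relaxing the energy $\int g_v\,d\mu$ of
locally Lipschitz functions $v$, and in other sets by outer approximation; the
definitions are recalled in Section \ref{sec:notation}. When $U$ is open and
$u_i\to u$ in $L^1_{\loc}(U)$, the inequality
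\begin{equation}\label{eq:intro}
\|Du\|(U)\le\liminf_{i\to\infty}\|Du_i\|(U)
\end{equation}
is built into the definition.

Lahti \cite{L} showed that if $\|Du\|(U)<\infty$, then \eqref{eq:intro} remains
valid for \emph{$1$-quasiopen} sets $U$, that is, for sets that become open
after adding an open set of arbitrarily small $1$-capacity. He also showed that
$\|Du\|(U)$ can then be computed by a relaxation carried out entirely in $U$.
As an application, he proved that the variation measures of a strictly
convergent sequence are uniformly absolutely continuous with respect to the
$1$-capacity. The first two results were later used to prove a sharp Leibniz
rule for $\BV$ functions \cite{L2}.

The argument in \cite{L}, which is the only one we have found in the literature,
has four stages. It treats the relaxation formula for bounded functions, lower
semicontinuity for sets, lower semicontinuity for functions, and finally the
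general relaxation formula. It relies on the absolute continuity of $\|Du\|$
with respect to capacity, a boxing inequality, the $1$-path openness of
quasiopen sets, and a coarea formula in quasiopen sets. The application needs,
in addition, the quasiopenness of the measure theoretic exterior of a set of
finite perimeter, and Baire's theorem in a metric space of sets.

In this paper we prove all three results, with the same hypotheses and
conclusions, without any of these tools. They are Theorems
\ref{thm:relaxation}, \ref{thm:lsc} and \ref{thm:uac}. Beyond the definitions,
lower semicontinuity in quasiopen sets needs just two background facts: the
variation is a measure, and locally Lipschitz functions are dense in $N^{1,1}$
on open sets.

The idea is the following. We truncate all functions at height $j$ and multiply
them by a cutoff that vanishes on the exceptional set $G_j$, chosen to have
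capacity less than $j^{-2}$. This increases the variation by at most $1/j$, and
it turns convergence in $U$ into convergence in the open set $U\cup G_j$, where
\eqref{eq:intro} is available. Since these open sets change with $j$, we cannot
let $j\to\infty$ in them. Instead we add the variation outside a compact set
that they all contain, pass to the limit in one fixed open set, and then
subtract what was added.

The use of a cutoff to pass from $U$ to $U\cup G_j$ comes from the proof of
\cite[Proposition 4.4]{L}. There a second approximating sequence is glued in
near $G_j$, and much of the machinery listed above serves to control that
sequence. The subtraction makes the gluing unnecessary. Arguing by complements
in this way is a familiar device for sequences of measures, compare
\cite[Proposition 1.80]{AFP}. Brena and Gigli \cite[Theorem 2.5]{BG} used
cutoffs of small Sobolev norm to show, in general metric measure spaces, that
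the variation measure of a single $\BV$ function vanishes on sets of zero
capacity. Our Section \ref{sec:uac} can be viewed as a version of that idea for
sequences. Finally, Lemma \ref{lem:energy} is a crude Leibniz rule. Finer rules
are proved in \cite[Section 4]{L2}, but they depend on the theorems that we
wish to prove.

\section{Notation and definitions}\label{sec:notation}

Our setting and conventions are those of \cite{L}; for background see \cite{BB}.
The metric space $(X,d)$ is complete, $\mu$ is a Borel regular outer measure, and
there are constants $C,\lambda\ge 1$ such that
$0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty$ and
\[
\int_{B(x,r)}|v-v_{B(x,r)}|\,d\mu\le Cr\int_{B(x,\lambda r)}g\,d\mu
\]
for all balls $B(x,r)$, all $v\in L^1_{\loc}(X)$ and all upper gradients $g$ of
$v$. Here $v_{B(x,r)}$ is the mean value of $v$ over the ball. Neither
inequality will be used directly.

Let $A\subset X$ be $\mu$-measurable. Local notions in $A$ refer to relative
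neighborhoods. Thus $v_i\to v$ in $L^1_{\loc}(A)$ means that each $x\in A$ is
the center of a ball $B$ with $v_i\to v$ in $L^1(A\cap B)$.

Curves are compact, rectifiable and parametrized by arc length. A property holds
for \emph{$1$-almost every curve} if there is a nonnegative Borel function
$\rho\in L^1(X)$ with $\int_\gamma\rho\,ds=\infty$ for every curve $\gamma$ on
which the property fails. The same $\rho$ shows that then, for $1$-almost every
curve, the property holds on all of its subcurves. A $\mu$-measurable function
$g\ge 0$ is a \emph{$1$-weak upper gradient} of $v$ in $A$ if
\begin{equation}\label{eq:ug}
|v(x)-v(y)|\le\int_\gamma g\,ds
\end{equation}
for $1$-almost every curve $\gamma$ in $A$, with $x,y$ the end points of
$\gamma$. The left-hand side is read as $\infty$ if $v(x)$ or $v(y)$ is
infinite. If $g$ is Borel and no curve is exceptional, $g$ is an
\emph{upper gradient}.

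The space $N^{1,1}(A)$ consists of the everywhere defined functions
$v\in L^1(A)$ that have a $1$-weak upper gradient in $L^1(A)$. Each
$v\in N^{1,1}_{\loc}(A)$ has a $1$-weak upper gradient $g_v$ in $A$ that is
minimal $\mu$-almost everywhere \cite[Theorem 2.25]{BB}. We write
\[
\|v\|_{N^{1,1}(A)}:=\int_A(|v|+g_v)\,d\mu,
\]
and for $E\subset X$,
\[
\capa_1(E):=\inf\{\|\eta\|_{N^{1,1}(X)}:\ \eta\in N^{1,1}(X),\
\eta\ge 1\textrm{ on }E\}.
\]
A set $U\subset X$ is \emph{$1$-quasiopen} if there are open sets $G_j$ such
that $\capa_1(G_j)\to 0$ and every $U\cup G_j$ is open. Since $\mu\le\capa_1$,
such a set differs from the Borel set $\bigcap_j(U\cup G_j)$ by a $\mu$-null
set, and so it is $\mu$-measurable.

For an open set $\Om$ and $v\in L^1_{\loc}(\Om)$, the \emph{total variation} is
\[
\|Dv\|(\Om):=\inf\left\{\liminf_{i\to\infty}\int_\Om g_{v_i}\,d\mu:\
v_i\in\liploc(\Om),\ v_i\to v\textrm{ in }L^1_{\loc}(\Om)\right\}.
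\]
For an arbitrary set $E$, we let $\|Dv\|(E)$ be the infimum of $\|Dv\|(\Om)$
over the open sets $\Om\supset E$ in which $v$ is defined and locally
integrable, with $\inf\emptyset=\infty$. For a $\mu$-measurable set $A$ and
$v\in L^1_{\loc}(A)$ we also consider the relaxation within $A$,
\[
a(v,A):=\inf\left\{\liminf_{i\to\infty}\int_A g_{v_i}\,d\mu:\
v_i\in N^{1,1}_{\loc}(A),\ v_i\to v\textrm{ in }L^1_{\loc}(A)\right\},
\]
where the minimal $1$-weak upper gradients are taken in $A$. A sequence that is
admissible for $\|Dv\|(\Om)$, with $\Om\supset A$, restricts to one that is
admissible for $a(v,A)$, and restriction does not increase the energy. Hence
\begin{equation}\label{eq:easy}
a(v,A)\le\|Dv\|(A).
\end{equation}

We use the following standard facts, in which $\Om$ is any open set.
\begin{enumerate}[(F1)]
\item If $v_i\to v$ in $L^1_{\loc}(\Om)$, then
$\|Dv\|(\Om)\le\liminf_{i}\|Dv_i\|(\Om)$. This follows from the definition by
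choosing a diagonal sequence.
\item If $v\in N^{1,1}_{\loc}(\Om)$, then $\|Dv\|(\Om)\le\int_\Om g_v\,d\mu$.
Indeed, by \cite[Theorem 5.47]{BB} there are $v_i\in\liploc(\Om)$ with
$\|v_i-v\|_{N^{1,1}(\Om)}\to 0$.
\item If $\|Dv\|(\Om)<\infty$, then $\|Dv\|$ is a finite Radon measure on $\Om$
\cite[Theorem 3.4]{M}. In particular, it is inner regular with respect to
compact sets on Borel subsets of $\Om$.
\item For every $E\subset X$, $\capa_1(E)$ is the infimum of $\capa_1(G)$ over
open sets $G\supset E$ \cite[Theorem 5.31]{BB}. This is needed only in
Section \ref{sec:uac}.
\end{enumerate}
All four are also part of the background assumed in \cite{L}. The doubling
condition and the Poincar\'e inequality enter our proofs only through them.

\section{Preliminary results}\label{sec:prelim}

In this section $G_1,G_2,\ldots$ are arbitrary open sets with
$\capa_1(G_j)<j^{-2}$. Truncating test functions for the capacity, we get
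$\eta_j\in N^{1,1}(X)$ with
\begin{equation}\label{eq:eta}
0\le\eta_j\le 1,\qquad \eta_j=1\textrm{ on }G_j,\qquad
\int_X(\eta_j+g_{\eta_j})\,d\mu<j^{-2}.
\end{equation}
If $v$ is a function on a set $A$, we define $T_jv$ on $A\cup G_j$ by
\[
T_jv:=(1-\eta_j)\max\{-j,\min\{j,v\}\}\ \textrm{ on }A,\qquad
T_jv:=0\ \textrm{ on }G_j.
\]
The two formulas agree on $A\cap G_j$. The first lemma records how $T_j$ acts on
convergent sequences.

\begin{lemma}\label{lem:convergence}
Let $A$ be $\mu$-measurable and let $v_i\to v$ in $L^1_{\loc}(A)$.
\begin{enumerate}[(i)]
\item If $j$ is fixed and $W\subset A\cup G_j$ is open, then $T_jv_i\to T_jv$
in $L^1_{\loc}(W)$ as $i\to\infty$.
\item $T_jv_j\to v$ in $L^1_{\loc}(A)$ as $j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near a point of $G_j$, all the functions $T_jv_i$ and $T_jv$ vanish. Any
other point of $W$ lies in $A$, and for a small ball $B\subset W$ centered there,
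\[
\int_B|T_jv_i-T_jv|\,d\mu\le\int_{A\cap B}|v_i-v|\,d\mu\to 0.
\]

(ii) Almost everywhere in $A$ we have
\[
|T_jv_j-v|\le|T_jv_j-T_jv|+|T_jv-v|\le|v_j-v|+(|v|-j)_++j\eta_j.
\]
The last three terms tend to zero in $L^1_{\loc}(A)$, respectively by
assumption, by dominated convergence, and by \eqref{eq:eta}.
\end{proof}

The second lemma is the estimate on which everything rests. The set $A$ in it
need not be quasiopen.

\begin{lemma}\label{lem:energy}
Let $A$ be $\mu$-measurable, let $v\in L^1_{\loc}(A)$, and let
$W\subset A\cup G_j$ be open. Then
\[
\|D(T_jv)\|(W)\le a(v,A)+1/j.
\]
\end{lemma}

\begin{proof}
First let $w\in N^{1,1}_{\loc}(A)$ with $\int_Ag_w\,d\mu<\infty$, and extend
$g_w$ by zero outside $A$. We claim that $g_w+jg_{\eta_j}$ is a $1$-weak upper
gradient of $T_jw$ in $W$. For $1$-almost every curve $\gamma$ in $W$,
inequality \eqref{eq:ug} holds for $(\eta_j,g_{\eta_j})$ on all subcurves of
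$\gamma$, and it holds for $(w,g_w)$ on $\gamma$ in case $\gamma$ lies in $A$.
Take such a curve, with end points $x$ and $y$. If $\gamma$ lies in $A$, then
\[
|T_jw(x)-T_jw(y)|\le|w(x)-w(y)|+j|\eta_j(x)-\eta_j(y)|
\le\int_\gamma(g_w+jg_{\eta_j})\,ds.
\]
Otherwise $\gamma$ passes through a point $z\in G_j$. Since
$|T_jw|\le j(1-\eta_j)$ and $\eta_j(z)=1$, splitting $\gamma$ at $z$ gives
\[
|T_jw(x)-T_jw(y)|\le j|\eta_j(z)-\eta_j(x)|+j|\eta_j(z)-\eta_j(y)|
\le j\int_\gamma g_{\eta_j}\,ds.
\]
This proves the claim. As $T_jw$ is bounded and measurable, it belongs to
$N^{1,1}_{\loc}(W)$, and (F2) and \eqref{eq:eta} yield
\[
\|D(T_jw)\|(W)\le\int_Ag_w\,d\mu+1/j.
\]
This inequality is trivially true also when $\int_Ag_w\,d\mu=\infty$.

Now let $v_i\in N^{1,1}_{\loc}(A)$ converge to $v$ in $L^1_{\loc}(A)$. By Lemma
\ref{lem:convergence}(i) and (F1),
\[
\|D(T_jv)\|(W)\le\liminf_{i\to\infty}\|D(T_jv_i)\|(W)
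\le\liminf_{i\to\infty}\int_Ag_{v_i}\,d\mu+1/j.
\]
Taking the infimum over all such sequences completes the proof.
\end{proof}

\section{Main results}

The following two theorems are \cite[Theorems 4.3 and 4.5]{L}. We prove them
together.

\begin{theorem}\label{thm:relaxation}
For every $1$-quasiopen set $U\subset X$ and every function $u$ with
$\|Du\|(U)<\infty$, we have $\|Du\|(U)=a(u,U)$.
\end{theorem}

\begin{theorem}\label{thm:lsc}
For every $1$-quasiopen set $U\subset X$, every function $u$ with
$\|Du\|(U)<\infty$, and every sequence $u_i\to u$ in $L^1_{\loc}(U)$, we have
\[
\|Du\|(U)\le\liminf_{i\to\infty}\|Du_i\|(U).
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:relaxation} and \ref{thm:lsc}]
Let $u_i\to u$ in $L^1_{\loc}(U)$. It suffices to show that
\begin{equation}\label{eq:goal}
\|Du\|(U)\le L:=\liminf_{i\to\infty}a(u_i,U).
\end{equation}
Indeed, combined with \eqref{eq:easy} this gives Theorem \ref{thm:lsc}, and for
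the constant sequence $u_i=u$ it gives Theorem \ref{thm:relaxation}.

Fix an open set $\Om\supset U$ with $u\in L^1_{\loc}(\Om)$ and
$\|Du\|(\Om)<\infty$. Choose open sets $G_j$ such that $\capa_1(G_j)<j^{-2}$ and
$U\cup G_j$ is open, and let $T_j$ be as in Section \ref{sec:prelim}. Put
\[
W_j:=\Om\cap(U\cup G_j),\qquad H:=\bigcap_{j=1}^\infty W_j.
\]
Then $H$ is a Borel set containing $U$. Let $K\subset H$ be compact.

In the open set $W_j$, Lemma \ref{lem:convergence}(i), (F1) and Lemma
\ref{lem:energy} with $A=U$ give
\[
\|D(T_ju)\|(W_j)\le\liminf_{i\to\infty}\|D(T_ju_i)\|(W_j)\le L+1/j.
\]
In the open set $\Om\setminus K$, Lemma \ref{lem:energy} with
$A=W=\Om\setminus K$ and \eqref{eq:easy} give
\[
\|D(T_ju)\|(\Om\setminus K)\le\|Du\|(\Om\setminus K)+1/j.
\]
In the same way $\|D(T_ju)\|(\Om)$ is finite, so $\|D(T_ju)\|$ is a measure on
$\Om$ by (F3). The sets $W_j$ and $\Om\setminus K$ cover $\Om$, and $T_ju\to u$
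in $L^1_{\loc}(\Om)$ by Lemma \ref{lem:convergence}(ii). Thus by (F1),
\[
\|Du\|(\Om)\le\liminf_{j\to\infty}\|D(T_ju)\|(\Om)
\le L+\|Du\|(\Om\setminus K).
\]
Subtracting the finite number $\|Du\|(\Om\setminus K)$, we get
$\|Du\|(K)\le L$. Since $K\subset H$ was an arbitrary compact set, (F3) yields
$\|Du\|(U)\le\|Du\|(H)\le L$, which is \eqref{eq:goal}.
\end{proof}

The final subtraction explains the role of the hypothesis $\|Du\|(U)<\infty$.
Without this hypothesis both theorems are false, already for a single point in
the plane; see \cite[Example 4.6]{L}.

\section{Uniform absolute continuity}\label{sec:uac}

The last theorem is \cite[Theorem 5.6]{L}. Its proof does not use the previous
section: if variation concentrated on sets of small capacity, then $T_j$ would
remove it without changing the limit function.

\begin{theorem}\label{thm:uac}
Let $u$ and $u_i$, $i\in\N$, have finite total variation in an open set
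$\Om\subset X$. Assume that $u_i\to u$ in $L^1_{\loc}(\Om)$ and
$\|Du_i\|(\Om)\to\|Du\|(\Om)$. Then to each $\eps>0$ there corresponds
$\delta>0$ such that $\|Du_i\|(E)<\eps$ for all $i\in\N$ and all
$E\subset\Om$ with $\capa_1(E)<\delta$.
\end{theorem}

\begin{proof}
If not, there are $\eps>0$, indices $i_j$ and sets $E_j\subset\Om$ with
$\capa_1(E_j)<j^{-2}$ and $\|Du_{i_j}\|(E_j)\ge\eps$. Passing to a subsequence
preserves these bounds, so we may assume that $(i_j)$ is constant or tends to
infinity. In either case the functions $v_j:=u_{i_j}$ converge in
$L^1_{\loc}(\Om)$ to a function $v$ with
$\|Dv_j\|(\Om)\to\|Dv\|(\Om)<\infty$.

By (F4) there are open sets $G_j\supset E_j$ with $\capa_1(G_j)<j^{-2}$. Let
$T_j$ be as in Section \ref{sec:prelim}. Lemma \ref{lem:energy} with $W=\Om$ and
$A=\Om\setminus G_j$, followed by \eqref{eq:easy} and (F3), gives
\[
\|D(T_jv_j)\|(\Om)\le\|Dv_j\|(\Om\setminus G_j)+1/j
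\le\|Dv_j\|(\Om)-\eps+1/j.
\]
By Lemma \ref{lem:convergence}(ii), $T_jv_j\to v$ in $L^1_{\loc}(\Om)$. Hence
(F1) implies $\|Dv\|(\Om)\le\|Dv\|(\Om)-\eps$, a contradiction.
\end{proof}

For a constant sequence, Theorem \ref{thm:uac} is the absolute continuity of
$\|Du\|$ with respect to $\capa_1$, which is an input to the proofs in \cite{L}
and here comes out as a special case.

\begin{thebibliography}{9}

\bibitem{AFP}
L. Ambrosio, N. Fusco and D. Pallara,
\emph{Functions of bounded variation and free discontinuity problems},
Oxford Mathematical Monographs, Oxford University Press, New York, 2000.

\bibitem{BB}
A. Bj\"orn and J. Bj\"orn,
\emph{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BG}
C. Brena and N. Gigli,
\emph{Calculus and fine properties of functions of bounded variation on RCD
spaces}, arXiv:2204.04174.

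\bibitem{L}
P. Lahti,
\emph{Quasiopen sets, bounded variation and lower semicontinuity in metric
spaces}, Potential Anal. 52 (2020), 321--337. Statement numbers refer to
arXiv:1703.04675.

\bibitem{L2}
P. Lahti,
\emph{A sharp Leibniz rule for $\BV$ functions in metric spaces},
arXiv:1811.07713.

\bibitem{M}
M. Miranda, Jr.,
\emph{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. (9) 82 (2003), 975--1004.

\end{thebibliography}

\end{document}
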